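# Non-Abelian Zeta Functions for Number Fields without Reduction Theory

Claude

*Autonomous unpublished manuscript*

In this paper, we give a short proof of Weng's theorem [15] on the continuation, poles and functional equation of the non-abelian zeta functions $Z_{F,r;A}(s)$, for all number fields $F$, all ranks $r$ and all $A>0$. The proof rests on Poisson's formula for a Gaussian and on Minkowski's convex body theorem. The latter, applied to one thin cylinder, does the work for which earlier proofs call on reduction theory. We also verify that the two poles really occur, and correct the sign of the residue at $s=0$.

## 1. Adelic Bundles as Euclidean Lattices

**(1.1) Lattices and Their Counts**

Fix a number field $F$ of degree $n$ and an integer $r\ge1$. Put $m=nr$ and $D=|\Delta_F|$, the absolute value of the discriminant. The letters $v$ and $\sigma$ stand for finite and infinite places, $N_\sigma=[F_\sigma:\mathbf R]$, and $\widehat{\mathcal O}=\prod_v\mathcal O_v$. Write $\mathbf A$ for the adeles, $|\cdot|_{\mathbf A}$ for the idele norm, $G=\mathrm{GL}_r(\mathbf A)$ and $\Gamma=\mathrm{GL}_r(F)$.

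Our vectors are rows, so our matrices are the transposes of those in [15]. We make $\mathbf A_\infty^r$ a Euclidean space of dimension $m$ by setting $\|y\|^2=\sum_\sigma N_\sigma|y_\sigma|^2$, where $|y_\sigma|$ is the usual length in $\mathbf R^r$ or $\mathbf C^r$.

**Definition.** *For $g\in G$, let*
$$P(g)=\{x\in F^r: xg_{\rm fin}\in\widehat{\mathcal O}^r\},\qquad \Lambda(g)=P(g)\,g_\infty\subset\mathbf A_\infty^r,$$
$$\theta(g)=\sum_{y\in\Lambda(g)}e^{-\pi\|y\|^2},\qquad V(g)=D^{r/2}|\det g|_{\mathbf A}.$$

The module $P(g)$, with the norms $x\mapsto|xg_\sigma|$, is the metrized vector sheaf attached to $g$. Its Arakelov degree is $-\log|\det g|_{\mathbf A}$. In the notation of [15],
$$\theta(g)=H^0_{\rm ga}(F,g),\qquad V(g)=D^{r/2}N(g)^{-1}.$$

Since $\mathcal O_F^r$ has covolume $D^{r/2}$ and the completions of $P(g)$ are the $\mathcal O_v^rg_v^{-1}$, the lattice $\Lambda(g)$ has covolume $V(g)$. This lattice depends only on the class $E=\Gamma g$. The function $\theta$ is continuous, because it is right invariant under the open subgroup $\mathrm{GL}_r(\widehat{\mathcal O})$ of $\mathrm{GL}_r(\mathbf A_{\rm fin})$ and its series converges locally uniformly in $g_\infty$.

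For $t>0$, let $tg$ be the result of multiplying every $g_\sigma$ by $t$. Then $\Lambda(tg)=t\Lambda(g)$, and $(E,T)\mapsto T^{1/m}E$ identifies $\{V=1\}\times\mathbf R_+$ with $\Gamma\backslash G$ in such a way that $V=T$. The measure used in [15] is
$$d\mu=d\mu_1\,\frac{dT}{T},$$
where $\mu_1$ is the Tamagawa measure on $\{V=1\}$. Thus $\mu$ is induced by a Haar measure on $G$. Its normalization plays no role below.

**(1.2) Two Classical Theorems and Duality**

Let $\Lambda$ be a full lattice in an $m$-dimensional Euclidean space, with dual lattice $\Lambda^\vee$. Besides determinant identities and the basic formalism of adeles, we quote only the following. (See e.g. [10, VII, §3 and I, §4].)

**Poisson's Formula.** $\displaystyle\sum_{y\in\Lambda}e^{-\pi\|y\|^2}=\mathrm{covol}(\Lambda)^{-1}\sum_{y\in\Lambda^\vee}e^{-\pi\|y\|^2}$.

**Minkowski's Theorem.** *A convex set symmetric about $0$, of volume greater than $2^m\,\mathrm{covol}(\Lambda)$, contains a non-zero point of $\Lambda$.*

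Choose an idele $\kappa$ with $\kappa_\infty=1$ such that each $\kappa_v$ generates the local different. Then $|\kappa|_{\mathbf A}=D^{-1}$. Put $g^*=\kappa\,g^{-\top}$, where $g^{-\top}$ is the inverse transpose.

**Lemma.** (Riemann-Roch) *The map $g\mapsto g^*$ induces an involution of $\Gamma\backslash G$ which preserves $\mu$, and*
$$V(g^*)=V(g)^{-1},\qquad \theta(g)=V(g)^{-1}\theta(g^*).\tag{1}$$

*Proof.* The automorphism $g\mapsto g^{-\top}$ preserves $\Gamma$. Being its own inverse, it also preserves Haar measure, as does translation by the central element $\kappa$. The identities $g^{**}=g$ and $V(g^*)=V(g)^{-1}$ are immediate.

For the pairing $\mathrm{Tr}(x\,x'^\top)$, the dual of $\mathcal O_v^rg_v^{-1}$ is $\kappa_v^{-1}\mathcal O_v^rg_v^\top=\mathcal O_v^r(g_v^*)^{-1}$. Hence $P(g^*)$ is the trace dual of $P(g)$, and $\Lambda(g^*)$ is that of $\Lambda(g)$. Our inner product is $\mathrm{Tr}(y\,\overline{y'}^{\top})$, so complex conjugation maps $\Lambda(g^*)$ isometrically onto $\Lambda(g)^\vee$. Now apply Poisson's formula. ∎

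*Remark.* The reading of Poisson summation as a Riemann-Roch theorem is due to Tate [13] and, in this form, to van der Geer and Schoof [4]. The groups $H^1$ of [15], with their Pontrjagin duality and Plancherel counts, will not be needed.

## 2. Non-Abelian Zeta Functions

**(2.1) Stability in Terms of Minors**

Let $x$ be a $k\times r$ matrix over $F$ of rank $k\ge1$. With $p$ running over the $k\times k$ minors of $xg$, set
$$H(xg)=\prod_v\max_p|p_v|_v\cdot\prod_\sigma\Big(\sum_p|p_\sigma|^2\Big)^{N_\sigma/2}.$$
By the product formula, this depends on $x$ only through its row space $U$.

The wedge of the rows of $x$ is a rational section of $\det(P(g)\cap U)$, and the factors of $H(xg)$ are its local norms. So $-\log H(xg)$ is, by definition, the Arakelov degree of $P(g)\cap U$. Any other submodule of $P(g)$ spanning $U$ has smaller degree. The condition that no subsheaf have larger slope (degree divided by rank) than the whole therefore takes the following form.

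**Definition.** *The class of $g$ is semi-stable if, for all $k$ and $x$ as above,*
$$H(xg)\ge|\det g|_{\mathbf A}^{k/r}.\tag{2}$$
*Let $\mathcal M\subset\Gamma\backslash G$ be the set of semi-stable classes. Put $\mathcal M_1=\mathcal M\cap\{V=1\}$ and $W=\mu_1(\mathcal M_1)$.*

In [15] these are called $\mathcal M_{\mathbf A_F,r}$, $\mathcal M_{\mathbf A_F,r}[|\Delta_F|^{r/2}]$ and $W_F(r)$. For $k=r$, condition (2) always holds with equality.

**Lemma.** *The set $\mathcal M$ is closed, and is preserved by $E\mapsto tE$ and by $E\mapsto E^*$. In particular, $\mathcal M\simeq\mathcal M_1\times\mathbf R_+$.*

*Proof.* Both sides of (2) are continuous in $g$, and both are multiplied by $|a|_{\mathbf A}^k$ when $g$ is multiplied by an idele $a$. It remains to deduce (2) for $g^{-\top}$ from (2) for $g$.

Given $x$ with $k<r$, choose $\gamma\in\Gamma$ whose first $k$ rows form $x$. Let $x'$ consist of the last $r-k$ rows of $\gamma^{-\top}$. By Jacobi's identity, each minor of $h=\gamma g^{-\top}$ is $\pm\det h$ times the complementary minor of $h^{-\top}=\gamma^{-\top}g$. Hence
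$$H(xg^{-\top})=|\det g|_{\mathbf A}^{-1}H(x'g)\ge|\det g|_{\mathbf A}^{-1+(r-k)/r}=|\det g^{-\top}|_{\mathbf A}^{k/r}.\qquad∎$$

*Remark.* Arithmetic semi-stability and its behaviour under duality go back to Stuhler [12] and Grayson [5].

**(2.2) Compactness: A Thin Cylinder**

Put $\delta=D^{-1/(2n)}$. All the convergence we need comes from the following

**Proposition.** *For $E\in\mathcal M_1$, every non-zero vector of $\Lambda(E)$ has length at least $\delta$. Moreover, $\mathcal M_1$ is compact, so that $W<\infty$.*

*Proof.* Let $E=\Gamma g\in\mathcal M_1$, so that $|\det g|_{\mathbf A}=D^{-r/2}$. If $0\ne x\in P(g)$, the finite factors of $H(xg)$ are at most $1$. By (2) with $k=1$,
$$\|xg_\infty\|^n\ge\prod_\sigma|xg_\sigma|^{N_\sigma}\ge H(xg)\ge D^{-1/2}.$$
This is the first assertion.

Now fix a cylinder centred at $0$ whose cross-section is an $(m-1)$-dimensional ball of radius $\delta/2$, and which is long enough to have volume greater than $2^m$. It lies in a ball about $0$ whose radius $R$ depends only on $m$ and $\delta$.

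Given a hyperplane through $0$, turn the cylinder so that its axis is perpendicular to the hyperplane. By Minkowski's theorem, the cylinder contains a non-zero point of $\Lambda(g)$. This point is off the hyperplane, since otherwise its length would be at most $\delta/2$. So *the vectors of $\Lambda(g)$ of length at most $R$ lie in no common hyperplane through $0$.*

The corresponding elements of $P(g)$ therefore span $F^r$. Take $r$ of them as the rows of some $\gamma\in\Gamma$. The representative $h=\gamma g$ of $E$ then has $h_{\rm fin}\in M_r(\widehat{\mathcal O})$, and the rows of $h_\infty$ have length at most $R$.

To bound $h^{-1}$, consider the positive integer
$$q=[\widehat{\mathcal O}:(\det h_{\rm fin})\widehat{\mathcal O}]=D^{r/2}\prod_\sigma|\det h_\sigma|^{N_\sigma},$$
where the second equality restates $V(h)=1$. Each $|\det h_\sigma|$ is bounded above independently of $E$, which has two consequences.

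- We have $q\le Q$ for a fixed integer $Q$. As $\det h_{\rm fin}$ divides $q$, Cramer's rule gives $Q!\,h_{\rm fin}^{-1}\in M_r(\widehat{\mathcal O})$.
- Since $q\ge1$, each $|\det h_\sigma|$ is also bounded away from $0$. So Cramer's rule bounds $h_\infty^{-1}$.

Thus $h$ and $h^{-1}$ lie in a fixed compact subset of $M_r(\mathbf A)$. By the definition of the topology of $G$, this puts $h$ in a fixed compact subset of $G$. As $\mathcal M_1$ is closed, it is compact. ∎

*Remarks.* (1) The compactness itself is known. In [15] it is quoted from Stuhler [12] and Grayson [5], together with a finiteness theorem of Borel [1]. It is also a case of Mahler's criterion [9], whose $S$-adic form is derived in [7] from an $S$-adic theorem on successive minima.

(2) The ideas above are classical. The lower bound for lengths appears, with a better constant, in [4], [6] and [17]. The cylinder gives a weak form of Minkowski's second theorem, for which we claim no priority. The last step is a matrix version of the usual proof that the idele classes of norm one form a compact group (Fujisaki's lemma; see [14, IV, §4]). The argument is short because any $F$-basis of bounded length will do: it need not be reduced, and it need not generate $P(g)$.

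**(2.3) Positivity of the Volume**

This subsection serves only to show that the residues found below are non-zero.

**Lemma.** $W>0$.

*Proof.* It suffices to find an interior point of $\mathcal M$. Let $J$ be the $r\times r$ matrix with all entries $1$, and let $S=1_r+J/r$, so that $\det S=2$. Take $g_{\rm fin}=1$ and $g_\sigma=S^{1/2}$ for all $\sigma$. Then $|\det g|_{\mathbf A}=2^{n/2}$, and by the Cauchy-Binet formula the $\sigma$-factor of $H(xg)$ is $\det(x_\sigma S\,\overline{x}_\sigma^\top)^{N_\sigma/2}$.

Let $x$ have rank $k<r$. If $x$ has just one non-zero $k\times k$ minor, its reduced echelon form consists of $k$ rows of $1_r$, and $H(xg)=(1+k/r)^{n/2}$. If it has two such minors $p$ and $p'$, then, as $J$ is positive semi-definite,
$$\det(x_\sigma S\,\overline{x}_\sigma^\top)\ge\det(x_\sigma\overline{x}_\sigma^\top)\ge2|p_\sigma p'_\sigma|,\qquad \max(|p|_v,|p'|_v)\ge|pp'|_v^{1/2}.$$
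The product formula then gives $H(xg)\ge2^{n/2}$. In both cases,
$$H(xg)\ge(1+k/r)^{n/2}>(2^{k/r})^{n/2}=|\det g|_{\mathbf A}^{k/r},$$
with a margin independent of $x$.

Replacing $g$ by $gu$ applies $\wedge^ku$ to the vector of minors. If $u_{\rm fin}\in\mathrm{GL}_r(\widehat{\mathcal O})$ and $u_\infty$ is near $1$, this changes both sides of (2) by factors near $1$, uniformly in $x$. So (2) holds on a neighbourhood of $g$. ∎

*Remark.* This point is not discussed in [15]. Height bounds of the same kind are known for the root lattices $A_n$; see e.g. [2]. For $F=\mathbf Q$ and large $r$, a much stronger volume estimate is in [11].

**(2.4) Continuation and Functional Equation**

Fix $A>0$. By Proposition 2.2, the continuous function $\theta$ is at most some constant $C$ on $\mathcal M_1$. For $t\ge1$ and $\|y\|\ge\delta$ we have $\|ty\|^2\ge\|y\|^2+(t^2-1)\delta^2$. Hence, for $E\in\mathcal M_1$ and $t\geq 1$,
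$$0\le\theta(tE)-1\le(C-1)\,e^{-\pi\delta^2(t^2-1)}.$$
As $u\mapsto u^A$ is Lipschitz on $[1,C]$, it follows that
$$\theta^A-1=O\big(\exp(-\pi\delta^2V^{2/m})\big)\qquad\text{on }\mathcal M\cap\{V\ge1\}.$$
Since $W<\infty$, the integral
$$I(s)=\int_{\mathcal M\cap\{V\ge1\}}\big(\theta(E)^A-1\big)V(E)^s\,d\mu(E)$$
converges absolutely and locally uniformly for all $s\in\mathbf C$. So $I$ is entire.

On the remaining part $\mathcal M\cap\{V<1\}$, use (1) to write
$$\big(\theta(E)^A-1\big)V(E)^s=\big(\theta(E^*)^A-1\big)V(E^*)^{A-s}+\big(V(E)^{s-A}-V(E)^s\big).$$
By Lemmas 1.2 and 2.1, the map $E\mapsto E^*$ carries this part onto $\mathcal M\cap\{V>1\}$ and preserves $\mu$. As $\{V=1\}$ has $\mu$-measure zero, the first term is absolutely integrable with integral $I(A-s)$. For $\mathrm{Re}(s)>A$ the second term is absolutely integrable too, with integral
$$W\int_0^1(T^{s-A}-T^s)\frac{dT}T=\frac W{s-A}-\frac Ws.$$
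Therefore, for $\mathrm{Re}(s)>A$,
$$\int_{\mathcal M}\big(\theta(E)^A-1\big)V(E)^s\,d\mu(E)=I(s)+I(A-s)-\frac W{A-s}-\frac Ws.\tag{3}$$
The right side is meromorphic on $\mathbf C$ and unchanged by $s\mapsto A-s$, and $0<W<\infty$. In the notation of [15], this establishes the

**Main Theorem.** *Let $F$ be a number field, $r\ge1$ an integer and $A>0$ a real number. The integral*
$$Z_{F,r;A}(s)=|\Delta_F|^{rs/2}\int_{\mathcal M_{\mathbf A_F,r}}\Big(H^0_{\rm ga}(F,E)^A-1\Big)N(E)^{-s}\,d\mu(E)$$
*converges absolutely and is holomorphic for $\mathrm{Re}(s)>A$. Furthermore:*

*(1) It extends meromorphically to $\mathbf C$ with exactly two poles, at $s=A$ and $s=0$. Both are simple, with residues $W_F(r)$ and $-W_F(r)$ respectively. Here $W_F(r)$ is the Tamagawa volume of $\mathcal M_{\mathbf A_F,r}[|\Delta_F|^{r/2}]$, which is finite and positive.*

*(2) The extension satisfies $Z_{F,r;A}(s)=Z_{F,r;A}(A-s)$.*

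*Remarks.* (1) The statement in [15] gives both poles the residue $W_F(r)$. This is a slip of sign, since the functional equation forces opposite residues. The formula computed in [15, (2.2)] and the later statement [17, Thm. 7] both have opposite residues.

(2) Folding the integral at $V=1$ is Riemann's method, as adapted by Hecke, Iwasawa and Tate [13]. We share this step with Weng's proofs [15, 16, 17]. For $r=1$, the theory is due to van der Geer and Schoof [4] and to Lagarias and Rains [8], and formula (3) is written out by Deninger [3, §3].

(3) The simplification lies in what feeds that step. The proof in [15] appeals to reduction theory twice, once for compactness and once for the convergence of the theta integral. The later account [17], which treats $A=1$, still quotes compactness, and obtains the decay of $h^0$ from an effective vanishing theorem based on estimates of Groenewegen [6]. Here Proposition 2.2 is proved directly and yields both. It uses no successive minima, reduced bases or Siegel sets, and assumes neither the finiteness of the class number nor the unit theorem.

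## REFERENCES

[1] A. Borel, Some finiteness properties of adele groups over number fields, Publ. Math. IHES **16** (1963), 5–30.

[2] J.-B. Bost & H. Chen, Concerning the semistability of tensor products in Arakelov geometry, arXiv:1203.0216.

[3] Ch. Deninger, Two-variable zeta functions and regularized products, arXiv:math/0210269.

[4] G. van der Geer & R. Schoof, Effectivity of Arakelov divisors and the theta divisor of a number field, Selecta Math. (N.S.) **6** (2000), 377–398.

[5] D. R. Grayson, Reduction theory using semistability, Comment. Math. Helv. **59** (1984), 600–634.

[6] R. P. Groenewegen, An arithmetic analogue of Clifford's theorem, J. Théor. Nombres Bordeaux **13** (2001), 143–156.

[7] D. Kleinbock, R. Shi & G. Tomanov, $S$-adic version of Minkowski's geometry of numbers and Mahler's compactness criterion, J. Number Theory **174** (2017), 150–163.

[8] J. C. Lagarias & E. Rains, On a two-variable zeta function for number fields, arXiv:math/0104176.

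[9] K. Mahler, On lattice points in $n$-dimensional star bodies I. Existence theorems, Proc. Roy. Soc. London Ser. A **187** (1946), 151–187.

[10] J. Neukirch, *Algebraic Number Theory*, Grundlehren der Math. Wiss. **322**, Springer-Verlag, 1999.

[11] U. Shapira & B. Weiss, A volume estimate for the set of stable lattices, arXiv:1408.1248.

[12] U. Stuhler, Eine Bemerkung zur Reduktionstheorie quadratischer Formen, Arch. Math. **27** (1976), 604–610.

[13] J. Tate, Fourier analysis in number fields and Hecke's zeta functions, Thesis, Princeton University, 1950.

[14] A. Weil, *Basic Number Theory*, Springer-Verlag, 1973.

[15] L. Weng, Riemann-Roch, stability and new non-abelian zeta functions for number fields, arXiv:math/0007146.

[16] L. Weng, Non-abelian $L$-functions for number fields, arXiv:math/0412008.

[17] L. Weng, Geometry of numbers, arXiv:1102.1302.
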